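\documentclass{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremmain}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{exam}{Example}
\newenvironment{example}{\begin{exam}\rm}{\end{exam}}
\newtheorem{rmk}{Remark}
\newenvironment{remark}{\begin{rmk}\rm}{\end{rmk}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\codim}{\operatorname{codim}}

\title[Frobenius Theorems for Transverse Structures]{Frobenius Theorems for Transverse Structures of Singular Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{32S65 (37F75, 32D15)}
\keywords{Singular foliation, Liouvillian first integral, transversely projective structure, logarithmic model}
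\begin{document}
\begin{abstract}
We prove that a non-dicritical germ of codimension one foliation having a Liouvillian first integral, or a transversely projective structure, at each point outside a set of codimension four has one at the origin. A generalized hypersurface that is logarithmic outside codimension three is logarithmic.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We prove here that the integrability in finite terms of a non-dicritical codimension one foliation on $(\C^n,0)$ is decided at its singularities of codimension at most three. The prototype of such a statement is the singular Frobenius theorem of B.~Malgrange \cite{Mal}: a foliation that is regular outside codimension three has a holomorphic first integral. Our main result, Theorem \ref{teo:main}, contains the following statement:

\begin{theoremmain}
Let $\F$ be a non-dicritical foliation on $(\C^n,0)$ and let $Z$ be an analytic germ of codimension at least four. If $\F$ has a Liouvillian first integral at each point outside $Z$, then it has one at the origin. The same holds for transversely projective structures.
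\end{theoremmain}

Saddle-nodes are allowed. No compatibility is required between the structures given at different points. At a regular point they form a space of infinite dimension, so the hypothesis does not provide a structure on the complement of $Z$ to which Levi's extension theorem could be applied.

The classes of integrability are ordered by the {\em transverse rank} $\rk_p\F$ of Malgrange's Galois groupoid, which takes its values in $\{0,1,2,3,\infty\}$. By the work of G.~Casale \cite{Cas}, the four finite values correspond to first integrals of meromorphic, Darboux, Liouville and Riccati type. Theorem \ref{teo:main} says that the rank at the origin is always attained outside $Z$.

The simplest integrable foliations are the {\em logarithmic} ones, defined by the forms $\sum\lambda_idf_i/f_i$. F.~Cano and N.~Corral \cite{Can-Co} have attached a logarithmic model to each {\em generalized hypersurface}, that is, to each non-dicritical foliation without hidden saddle-nodes. The model reproduces the separatrices and the linear parts of the local holonomies. One would like to know when the foliation has nothing beyond this linear part. Theorem \ref{teo:log} gives the answer in terms of the generic singular points:

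\begin{theoremmain}
A generalized hypersurface on $(\C^n,0)$ that is logarithmic at each point outside a set of codimension at least three is a logarithmic model of itself.
\end{theoremmain}

The method also applies to dicritical foliations. Suppose only that there is a codimension two component of the singular locus at no point of which $\F$ has a meromorphic first integral. We show in Theorem \ref{teo:general} that:
\begin{itemize}
\item The rank at the origin is attained outside any set of codimension five.
\item Codimension four is enough if $\F$ is non-dicritical in codimension two. In this class the number four is optimal.
\end{itemize}
We do not know whether four can be lowered to three for the foliations that are non-dicritical at the origin. We also leave open the dicritical case in which every codimension two component has a point with a meromorphic first integral.

Most of the earlier results of this kind concern projective spaces. The idea of gluing canonical local closed forms along a compact component of the singular locus, and then extending them, was used by Lins Neto and by Cerveau; see \cite[Section 3]{Cer}. Characterizations of logarithmic foliations on projective spaces by their singularities are due to Cuzzuol and Mol \cite{Cuz-M} and to Pereira \cite{Per}. For germs, Cerveau and Sc\'ardua \cite{Cer-S} obtain a first integral for the integrable forms $df+f\eta$, when $f=0$ is irreducible and has normal crossings outside codimension three. We make no assumption on the singularities of the separatrices.

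We replace compactness by the fact that the domain of existence of a meromorphic function is a Stein manifold. It allows us to extend a structure along an analytic set, across subsets of codimension two in that set. The work consists in finding analytic sets along which there is a canonical structure. For the first theorem we use a polar hypersurface of a local projective structure, and then a component of the singular locus. For the second one we use a non-invariant hypersurface built from the residues of the logarithmic model.

Sections \ref{sec:structures} and \ref{sec:equi} contain the definitions and the study of the generic singular points. The central step is Proposition \ref{pro:key}, in Section \ref{sec:proj}. Section \ref{sec:first} treats the auxiliary case of holomorphic first integrals, where nothing is canonical. The theorems are proved in Sections \ref{sec:rank} and \ref{sec:log}. The extension lemma is proved in the Appendix.

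\section{Transverse Structures}\label{sec:structures}

All the foliations are holomorphic and of codimension one. We represent a germ $\F$ by an integrable $1$-form $\omega$, with $\codim\Sing(\omega)\geq2$, on a ball $B\subset\C^n$ that we shrink when necessary. A {\em separatrix} at a point is an irreducible germ of invariant hypersurface. As in \cite{Can-Co}, the germ $\F$ is {\em dicritical} if there is a map $\phi:(\C^2,0)\to(\C^n,0)$ such that $\phi^*\omega\neq0$ defines the foliation $dx=0$ and $\phi(y=0)$ is invariant. Equivalent definitions are discussed in \cite{Can-M}.

\subsection{The Transverse Rank}

Fix a constant vector field $\xi$ with $\omega(\xi)\not\equiv0$ and put
$$
\omega_0=\omega/\omega(\xi),\qquad \omega_1=L_\xi\omega_0,\qquad \omega_2=L_\xi\omega_1 .
$$
Then $d\omega_0=\omega_0\wedge\omega_1$ and $d\omega_1=\omega_0\wedge\omega_2$. With this normalization, each of the usual singular transverse structures is given by one meromorphic function.

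\begin{definition}
A meromorphic function $y$, $q$, $A$ or $P$ is called, respectively:
\begin{enumerate}
\item A {\em first integral}, if $dy\wedge\omega_0=0$.
\item A {\em $k$-differential}, where $k\geq1$, if $(dq-kq\omega_1)\wedge\omega_0=0$.
\item An {\em affine structure}, if $\theta_A=\omega_1+A\omega_0$ is closed.
\item A {\em projective structure}, if $d(\omega_2+P\omega_0)=\omega_1\wedge(\omega_2+P\omega_0)$.
\end{enumerate}
We use the word {\em structure} for any of the four.
\end{definition}

The second condition says that $q^{1/k}\omega_0$ is closed. In particular, we identify the non-zero $1$-differentials with the closed meromorphic forms defining $\F$. A non-constant first integral $y$, a non-zero $k$-differential $q$ and an affine structure $A$ induce the following structures of the next kind:
$$
\xi y,\qquad A(q)=\frac{\xi q}{kq},\qquad P(A)=\xi A-\frac{A^2}{2}.
$$
We write $P(q)=P(A(q))$. Note that $\theta_{A(q)}=dq/(kq)$. The difference of two affine structures is a $1$-differential, and that of two projective structures is a $2$-differential.

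If $t$ is a non-constant first integral, the structures are the functions
\begin{equation}\label{eq:expr}
q=a\cdot(\xi t)^k,\qquad A=A(\xi t)+b\cdot\xi t,\qquad P=P(\xi t)+s\cdot(\xi t)^2,
\end{equation}
where $a,b,s$ are first integrals. At a regular point we can take for $t$ a submersion $\tau$. Then $a,b,s$ are meromorphic germs in the variable $\tau$, called the {\em transverse expressions} of the structures. Their {\em developing functions} are the multivalued solutions $y(\tau)$ of
$$
(y')^k=a,\qquad y''/y'=b,\qquad (y''/y')'-\tfrac12(y''/y')^2=s,
$$
respectively, and they do not depend on the choice of $\tau$. Hence the sheaves of structures are locally constant along a leaf, with monodromy given by the holonomy. If $s$ has a pole along a leaf, Equation \ref{eq:expr} shows that this leaf lies in the hypersurface
$$
H(P)=(\omega(\xi)=0)\cup\operatorname{Pol}(P).
$$

\begin{definition}
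The {\em transverse rank} $\rk_p\F$ is $0$, $1$, $2$ or $3$, according to the first of the following objects that exists at $p$: a non-constant first integral, a non-zero $k$-differential for some $k$, an affine structure, a projective structure. If there is none, we put $\rk_p\F=\infty$.
\end{definition}

This is the rank considered in \cite{Cas}. The germ at $p$ has a Liouvillian first integral if and only if $\rk_p\F\leq2$. The rank is clearly upper semicontinuous.

\begin{lemma}\label{lema:unique}
If $\rk_p\F=1$, the affine structure $A^{\rm can}=A(q)$ is the same for all the non-zero differentials $q$ at $p$. If $\rk_p\F=2$, the affine structure at $p$ is unique. If $\rk_p\F\in\{2,3\}$, the projective structure at $p$ is unique.
\end{lemma}
\begin{proof}
If $q,\tilde q$ have orders $k,\tilde k$, then $q^{\tilde k}/\tilde q^{\,k}$ is a first integral, so it is constant. The other two statements follow by taking differences.
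\end{proof}

At a point of rank one we write $P^{\rm can}=P(A^{\rm can})$.

\begin{remark}\label{rk:rational}
Let $A$ be an affine structure at $p$ such that $\theta_A$ has simple poles with rational residues. Then $\theta_A=\sum\rho_jdg_j/g_j+dh$, with $\rho_j\in\Q$ and $h$ holomorphic; see \cite{Cer-M}. If all the $k\rho_j$ are integers, the function $e^{kh}\prod g_j^{k\rho_j}$ is a $k$-differential. Thus $\rk_p\F\leq1$.
\end{remark}

\subsection{Extension along Analytic Sets}

Let $\mathcal M$ be the \'etal\'e space of germs of meromorphic functions on $\C^n$. Given a holomorphic map $\nu:Y\to\C^n$, a {\em section along $Y$} is a continuous lifting $\sigma:Y\to\mathcal M$ of $\nu$. If $Y$ is connected, $\nu(Y)\subset B$ and one value of $\sigma$ is a structure, then all its values are structures of the same kind, by analytic continuation.

\begin{lemma}\label{lema:ext}
Let $Y$ be connected and normal, let $R\subset Y$ be a closed analytic subset and let $\sigma$ be a section along $Y\setminus R$. Then $\sigma$ extends to $Y$ in each of the following cases:
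\begin{enumerate}
\item[a)] $R$ has codimension at least two in $Y$.
\item[b)] $Y$ is non-singular, $R$ is a connected non-singular hypersurface and $\sigma$ extends to a neighborhood of one point of $R$.
\end{enumerate}
\end{lemma}
\begin{proof} See the Appendix. \end{proof}

\section{Equireduction Points}\label{sec:equi}

We shall use the following classical results; see \cite{Mat-Mou} and \cite{Cer-M}.
\begin{enumerate}
\item[(M1)] A germ of foliation with a non-constant formal first integral has a holomorphic one. In this case the ring of holomorphic first integrals is $\C\{t\}$, where $t$ vanishes at the base point and is not a power. We call $t$ {\em primitive}.
\item[(M2)] Let $\Delta$ be a plane section in general position, that is, a Mattei-Moussu transversal. If $\F|_\Delta$ has a holomorphic first integral, so does $\F$.
\item[(M3)] A simple singularity in dimension two that is not a saddle-node is linearizable as soon as the holonomy of one separatrix is linearizable.
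\item[(M4)] A simple singularity in dimension two without holomorphic first integral has no non-constant formal meromorphic first integral. It is defined by a closed formal meromorphic form with poles along both formal separatrices. This is read from the formal normal forms.
\end{enumerate}

A point $x$ is {\em ordinary} if it is regular or if it is a non-dicritical equireduction point. The latter means that, near $x$, the set $T=\Sing(\F)$ is non-singular of codimension two and there is a composition $\pi$ of one or more blowing-ups, with centers \'etale over $T$, such that:
\begin{itemize}
\item The exceptional divisor $E=\pi^{-1}(T)$ is invariant.
\item The singular locus of $\pi^*\F$ is \'etale over $T$, and at each of its points $\pi^*\F$ is a cylinder over a simple singularity in dimension two.
\end{itemize}

\begin{definition}
The foliation $\F$ is {\em non-dicritical in codimension two} if all the points are ordinary outside an analytic set $Z_0$ of codimension at least three.
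\end{definition}

Non-dicritical foliations have this property, by the generic equireduction of Cano and Mattei \cite{Can-M}. The converse fails, as we see in Example \ref{ex:jou}.

\begin{lemma}\label{lema:constant}
The rank is locally constant along $\Sing(\F)$ near an ordinary singular point.
\end{lemma}
\begin{proof}
Take $T$ to be a small polydisc. It is enough to continue a structure given at any $x\in T$ to any other $x'\in T$. We pull the structure back by $\pi$.

Each component $E_i$ of $E$ is a ${\mathbb P}^1$-bundle over $T$, and $E_i\cap\Sing(\pi^*\F)$ is a finite union of disjoint sections. Their complement is a leaf that retracts by deformation to its fiber over $x$. Hence the structure continues to a section along this leaf. Lemma \ref{lema:ext}\,b), applied in charts, extends it to $E_i$. The sections along $E_i$ and $E_j$ agree on the connected set $E_i\cap E_j$, since they agree over $x$. We obtain a meromorphic function near the compact set $\pi^{-1}(x')$, which descends to $x'$ by Levi's theorem.
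\end{proof}

\begin{lemma}\label{lema:descent}
At an ordinary point $x$ of rank zero there is a primitive holomorphic first integral $t$, and the separatrices are the components of $t=0$. Let $S$ be one of them, with multiplicity $m$, and take $\tau=t^{1/m}$ as a transverse coordinate. A structure along $S\setminus\Sing(\F)$ that is invariant under the rotations $\tau\mapsto\zeta\tau$, with $\zeta^m=1$, is induced by a structure at $x$.
\end{lemma}
\begin{proof}
There are finitely many separatrices at $x$, so a meromorphic first integral has no indeterminacy. Thus (M1) applies. An invariant structure in the variable $\tau$ is the pull-back of a meromorphic structure in the variable $t=\tau^m$, and Equation \ref{eq:expr} turns the latter into a structure at $x$.
\end{proof}

\begin{lemma}\label{lema:poles}
Let $q\neq0$ be a $k$-differential at an ordinary point $x$ of rank one. Its transverse expression has a pole of order at least $k$ along every separatrix at $x$.
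\end{lemma}
\begin{proof}
Consider the union of $E$ and the strict transforms of the separatrices, which is connected. Call one of its components {\em positive} if the transverse expression $a$ along it has order $>-k$. In this case
$$
y=\Big(\int_0^\tau a^{1/k}d\tau\Big)^k
$$
is a non-constant holomorphic first integral, independent of the choice of $\tau$.

Take a singular point on a positive component. If $\pi^*\F$ had no holomorphic first integral there, then $q$ would be a constant multiple of the $k$-th power of the closed form in (M4), and the component would not be positive. So there is a primitive first integral $t$, a monomial in the equations of the two separatrices, and $q$ is the pull-back of a differential in the variable $t$ of order $>-k$. It follows that $y$ extends to the point, and that any other component through it is positive.

Thus, if one component is positive, all of them are, and $y$ is holomorphic near $\pi^{-1}(x)$. It descends to $x$, against $\rk_x\F=1$.
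\end{proof}

\section{Polar Hypersurfaces of Projective Structures}\label{sec:proj}

We show in this section that a projective structure carries a canonical reduction along some component of its polar set, provided that the ordinary points have rank at most one and some of them have rank one.

\subsection{Projective Structures on a Disc}

Let $s$ be a meromorphic germ on $(\C,0)$, considered as a projective structure. Its {\em monodromy} is the M\"obius map undergone by a developing function after a turn around the origin. Given a non-zero $k$-differential $a$, we put
$$
s(a)=b'-b^2/2,\qquad b=a'/(ka).
$$
We say that $s$ is:
\begin{itemize}
\item Of {\em exponential type}, if $s=s(Q)+Q$ for a $2$-differential $Q\neq0$, and either $s$ has a pole of order $>2$ or its monodromy is diagonalizable of infinite order.
\item Of {\em additive type}, if its monodromy is not the identity and $s=b'-b^2/2$, where $b$ has a simple pole with rational residue $\leq-1$.
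\end{itemize}
These conditions are independent of the coordinate, and both imply that $s$ has a pole. A structure $s(a)$ is never of exponential type. Indeed, it has at most a double pole, and its monodromy $y\mapsto\zeta y+c$, with $\zeta^k=1$, is a translation or has finite order.

\begin{lemma}\label{lema:disc}
If $s$ is of exponential type, the equation $s=s(Q)+Q$ has only one solution. If $s$ is of additive type, the germ $b$ in the definition is unique.
\end{lemma}
\begin{proof}
Assume that $s$ has a pole of order $>2$. Two solutions have the same leading term as $s$, so we can write them as $Q$ and $Q(1+u)$, with $u(0)=0$. If $u\neq0$ has order $m$, then $s(Q)-s(Q(1+u))$ has order at least $m-2$. But this difference equals $Qu$, whose order is less than $m-2$. Hence $u=0$.

Assume that the monodromy is diagonalizable of infinite order. For any solution $Q$, the function $W=\exp\int\sqrt{-2Q}\,d\tau$ is a developing function of $s$, and the monodromy sends it to $cW^{\pm1}$. So $W=0$ and $W=\infty$ are the two fixed points of the square of the monodromy. This determines $W$ up to $W\mapsto cW^{\pm1}$, and hence it determines $Q=-\frac12(W'/W)^2$.

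In the additive case, two different solutions $b$ correspond to two different fixed points of the monodromy. Let $e-1$ be the residue of the given $b$, so that $e\leq0$. If $e$ is an integer, the monodromy is a non-trivial translation and has only one fixed point. Otherwise, $b$ has a developing function $y=\tau^e\cdot\text{unit}$. The only other solution has $1/y$ as a developing function, and its residue is $-e-1>-1$.
\end{proof}

\subsection{Reduction to Rank One}

\begin{proposition}\label{pro:key}
Let $\F$ be non-dicritical in codimension two near a point $p$, with $\rk_p\F<\infty$. Assume that the ordinary points near $p$ have rank at most one, and that $p$ is a limit of ordinary points of rank one. Then $\rk_p\F=1$.
\end{proposition}
\begin{proof}
By semicontinuity, we have only to prove that $\rk_p\F\leq1$. Take a projective structure $P$ on a neighborhood of $p$, small enough for all the irreducible components of $H(P)$ to pass through $p$. If $S$ is an invariant component, the set $S\setminus\Sing(\F)$ is a leaf. Hence the transverse expressions of $P$ along it are all conjugate, and we may speak of the type of $P$ along $S$.

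\medskip
{\em Case 1: There is an ordinary point $x$ of rank one where $P\neq P^{\rm can}$.}
Then $Q=P-P^{\rm can}$ is a non-zero $2$-differential at $x$, and $P=P(Q)+Q$.

Let us find a separatrix at $x$ along which $P$ is of exponential type. By Lemma \ref{lema:poles}, the transverse expression of $Q$ has a pole of order $\geq2$ along each separatrix. If one of these orders is $>2$, we are done. Otherwise, the function $Q$ has even order along every hypersurface through $x$, by Equation \ref{eq:expr}. Hence it is a square, and
$$
\sqrt{-2Q}\,\omega_0=\sum_j\alpha_j\frac{dg_j}{g_j}+dh,
$$
where the $g_j=0$ are the separatrices. The function $e^h\prod g_j^{\alpha_j}$ is a developing function of $P$. Since $\rk_x\F\neq0$, some $\alpha_j$ is not rational, and we take the separatrix $g_j=0$.

Thus $P$ is of exponential type along an invariant component $S$ of $H(P)$. The unique solution in Lemma \ref{lema:disc} defines a $2$-differential $\sigma$ along $S\setminus\Sing(\F)$. We claim that, for any ordinary singular point $x'\in S$ and any local branch $S'$ of $S$ at $x'$, the restriction of $\sigma$ to $S'$ is induced by a germ at $x'$.

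If $\rk_{x'}\F=0$, the rotations of Lemma \ref{lema:descent} preserve $P$, by Equation \ref{eq:expr}. They preserve $\sigma$ by uniqueness, and that lemma applies. If $\rk_{x'}\F=1$, then $P\neq P^{\rm can}$ at $x'$, because $P$ is of exponential type along $S'$. The germ $P-P^{\rm can}$ solves the equation defining $\sigma$, so it induces $\sigma$.

We have obtained a section along the normalization of $S$, outside the preimage of $Z_0$. This preimage has codimension at least two. Lemma \ref{lema:ext}\,a) gives a non-zero $2$-differential at $p$.

\medskip
{\em Case 2: We have $P=P^{\rm can}$ at all the ordinary points of rank one.}
Take such a point $x$ and a $k$-differential $q\neq0$ at $x$. Then $y=\int q^{1/k}\omega_0$ is a multivalued developing function of $P$ outside the separatrices and the singular locus. The local fundamental group of this complement is normally generated by the loops around the separatrices. If all of them acted trivially on $y$, then $y$ would be a meromorphic first integral. So the monodromy is non-trivial around one separatrix. Along any separatrix, the transverse expression $a'/(ka)$ of $A^{\rm can}$ has a simple pole with rational residue $\leq-1$, by Lemma \ref{lema:poles}.

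Thus $P$ is of additive type along an invariant component $S$ of $H(P)$, and Lemma \ref{lema:disc} defines an affine structure $\sigma$ along $S\setminus\Sing(\F)$. It extends along each branch at an ordinary point of rank zero, as in Case 1. At an ordinary point of rank one it is induced by $A^{\rm can}$, by uniqueness. Replace $S$ by one of its branches at $p$. Lemma \ref{lema:ext}\,a) gives an affine structure $A$ at $p$ that induces $\sigma$ along $S$.

At each ordinary point of $S$ near $p$, the form $\theta_A$ has simple poles with rational residues. Indeed, at a point of rank one it equals $dq/(kq)$. At a point of rank zero it equals
$$
\frac{d(\xi t)}{\xi t}+b_0(t)\,dt,\qquad\text{where}\quad b(\tau)=\frac{m-1}{\tau}+m\tau^{m-1}b_0(\tau^m),
$$
and so $b_0$ has at most a simple pole, with rational residue. Now, each polar component of $\theta_A$ at $p$ meets $S$ in dimension at least $n-2$, and hence it contains ordinary points of $S$. We conclude by Remark \ref{rk:rational}.
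\end{proof}

\section{Holomorphic First Integrals}\label{sec:first}

When all the ordinary points have rank zero there is no canonical structure to extend. We use instead the vanishing of $H^1(B\setminus\{0\},\cO)$ in dimension three, as in the Godbillon-Vey construction behind Malgrange's theorem \cite{Mal}. The multiple factors of the local first integrals force us to work on a ramified covering.

\begin{proposition}\label{pro:first}
A non-dicritical foliation on $(\C^n,0)$ having holomorphic first integrals at all the points outside a set of codimension at least three has one at the origin.
\end{proposition}
\begin{proof}
We may assume that the origin is singular and $n\geq3$. A generic linear space of dimension three meets the exceptional set only at the origin and contains a Mattei-Moussu transversal; see \cite[Theorem 1]{Can-Co}. The restriction of $\omega$ to it has no common factor, so it defines a non-dicritical foliation. By (M2), we may assume that $n=3$.

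By Cano and Cerveau \cite{Can-C}, there is a non-empty finite set of separatrices $S_i=(f_i=0)$, $i=1,\dots,s$, at the origin, and their union $S$ contains all the separatrices at the singular points of a small ball $B$. See also \cite[Section 2.4]{Per}. Put $\eta=\omega/(f_1\cdots f_s)$.

\medskip
{\em Step 1: The multiplicities.}
At $x\in S\setminus\{0\}$, a primitive first integral $t$ vanishes exactly on $S$, and $\eta$ is the product of $dt/t$ by a unit. Hence the residue of $\eta$ along $S_i$ is a holomorphic function without zeros on the punctured normalization of $S_i$. It extends to a unit, with value $\lambda_i\neq0$ over the origin.

Let two branches at $x$ belong to $S_i$ and $S_j$, where $i=j$ is allowed, and let $m,m'$ be their multiplicities in $t$. The quotient of the two residues at $x$ is $m/m'$. When $x$ moves to the origin along the singular curve, this quotient is continuous and takes rational values. Thus $\lambda_i/\lambda_j=m/m'$.

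Any two of the $S_i$ meet along a curve. So the $\lambda_i$ are proportional to positive integers $n_i$. Since the multiplicities in $t$ are coprime, at each $x\in S\setminus\{0\}$ there are a positive integer $c$ and a unit $u$ such that
$$
t^c=u\prod f_i^{n_i}.
$$

{\em Step 2: The covering.}
Put $N=\prod n_i$ and consider the reduced complete intersection
$$
X=\{(x,w)\in B\times\C^s;\ w_i^N=f_i(x),\ i=1,\dots,s\},\qquad X^*=X\setminus\{0\}.
$$
Its structure sheaf is free over $\cO_B$. Therefore
\begin{equation}\label{eq:vanishing}
H^1(X^*,\cO)=0,\qquad H^0(X^*,\cO)=H^0(X,\cO).
\end{equation}
Put $z=\prod w_i^{n_i}$ and $S^*=X^*\cap(z=0)$. We cover $X^*$ by open sets carrying first integrals $z_\alpha$. Near $S^*$ we take $z_\alpha=zu^{1/N}$, so that $z_\alpha^N=t^c$. Elsewhere we take submersions.

On the overlaps we have locally $z_\beta=h_{\beta\alpha}(z_\alpha)$, for a unique germ of biholomorphism $h_{\beta\alpha}$. Let us check this at a point of $S^*$. There, $z_\beta/z_\alpha$ is a unit of $\C\{t\}$, and $t$ is a constant multiple of $z_\alpha^{N/c}$ if $z_\alpha$ is built from $t$. Note also that $dz_\alpha$ is the product of $z\eta$ by a unit, so the cocycle $h'_{\beta\alpha}(z_\alpha)$ is trivial.

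\medskip
{\em Step 3: The jets.}
Let ${\mathcal J}^k$ be the vector bundle on $X^*$ obtained by gluing the sheaves $\cO[\epsilon_\alpha]/(\epsilon_\alpha^{k+1})$ by means of
$$
\epsilon_\beta=h_{\beta\alpha}(z_\alpha+\epsilon_\alpha)-h_{\beta\alpha}(z_\alpha).
$$
It is an iterated extension of trivial line bundles. By Equation \ref{eq:vanishing}, it is trivial and the projection ${\mathcal J}^{k+1}\to{\mathcal J}^k$ has a splitting. The derivations $d-dz_\alpha\,\partial/\partial\epsilon_\alpha$ glue to an operator ${\mathcal J}^{k+1}\to\Omega^1_X\otimes{\mathcal J}^k$, the Spencer operator. Its composition with the splitting is a connection $\nabla$ on ${\mathcal J}^k$.

The functions $z_\alpha$ vanish on $S^*$. So the parallel transport of $\nabla$ along paths in $S^*$ is that of the local system $L_k$ of polynomials in $\epsilon_\alpha$ with constant coefficients.

The conormal sequence $0\to\cO^s\to\cO^{3+s}\to\Omega^1_X\to0$ is exact. By Equation \ref{eq:vanishing}, the matrix of $\nabla$ in a global trivialization is a combination of the $dx_j$ and $dw_i$ whose coefficients are holomorphic on $X$, and hence bounded near the origin. By the subanalytic conic structure of $z=0$, any loop in $S^*$ can be pushed to the origin through loops whose lengths tend to zero, while the base point describes an arc of finite length. The transport along these loops tends to the identity, and the transport along the arc tends to an invertible matrix. Hence $L_k$ has trivial monodromy.

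\medskip
{\em Step 4: The formal first integral.}
Choose a point in each connected component of $S^*$, and extend the element $\epsilon_\alpha$ at these points to a global section of $L_k$. Substituting $z_\alpha$ for $\epsilon_\alpha$, we get compatible sections of the sheaves $\cO/(z^{k+1})$ on $X^*$. They lift to functions $\Phi_k\in H^0(X,\cO)$, by Equation \ref{eq:vanishing}. These converge formally to an element $\Phi$ of the completed local ring of $X$. The quotient $\Phi/z$ is a unit, since $\Phi_1/z$ has no zeros on the punctured surface $S^*$.

A holomorphic vector field $v$ tangent to $\F$ is tangent to the $S_i$. So it lifts to $X$, it preserves the ideal $(z)$ and it annihilates the $z_\alpha$. Then $v\Phi_k\in(z^{k+1})$, and $v\Phi=0$. The product of the transforms of $\Phi$ by the group of the covering is a non-constant formal first integral of $\F$. We end by (M1).
\end{proof}

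\section{The Transverse Rank at the Origin}\label{sec:rank}

In this section $Z\subset B$ is a closed analytic set, and we assume that
\begin{equation}\label{eq:hyp}
\rk_p\F\leq r\leq3\quad\text{ for all }p\in B\setminus Z.
\end{equation}

\begin{lemma}\label{lema:rigid}
Let $C$ be an irreducible analytic germ at the origin, with $\dim C\geq2$ and $\dim Z\leq\dim C-2$.
\begin{enumerate}
\item[a)] If the rank is at least two on $C\setminus Z$, then $\rk_0\F\leq r$.
\item[b)] If $\codim C=2$ and the rank is one on $C\setminus Z$, then $\rk_0\F=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a), take at each point of $C\setminus Z$ the unique affine structure if $r=2$, or the unique projective structure if $r=3$. By uniqueness, this is a section. Lemma \ref{lema:ext}\,a) extends it to the normalization of $C$.

For b), the same argument applied to $A^{\rm can}$ gives an affine structure $A$ at the origin that induces $A^{\rm can}$ along $C\setminus Z$. A polar component of $\theta_A$ meets $C$ in dimension at least $n-3$, so it contains points of $C\setminus Z$. There $\theta_A$ has the form $dq/(kq)$, and Remark \ref{rk:rational} applies.
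\end{proof}

The next lemma replaces equireduction in the dicritical case.

\begin{lemma}\label{lema:analytic}
Let $\Gamma\subset\Sing(\F)$ be a closed analytic set without points of rank zero. Then $K=\{x\in\Gamma\setminus Z;\ \rk_x\F\geq2\}$ is analytic in $B\setminus Z$.
\end{lemma}
\begin{proof}
We work on a small open set with a projective structure $P$. Put $H=H(P)$. Outside $H$, the transverse vector fields $(c_0+c_1y+c_2y^2)\,\partial/\partial y$, where $y$ is a developing function, form a local system. Let $B_x$ be a small ball around $x$, and consider the following property:
\begin{quote}
$(*)_x$ The local system has a multivalued section $v\neq0$ on $B_x\setminus H$, with a tensor power $v^{\otimes k}$ that is single-valued and meromorphic along $H$.
\end{quote}
It implies $\rk_x\F\leq1$, since the inverse of $v^{\otimes k}$ is a $k$-differential. Conversely, let $\rk_x\F=1$ and put $y=\int q^{1/k}\omega_0$. The $2$-differential $P-P^{\rm can}$ is a constant multiple of $(\xi y)^2$. Hence $P$ has $y$ or some $e^{\mu y}$ as a developing function, and $v=\partial/\partial y$ satisfies $(*)_x$.

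Take a Whitney stratification of $H$ that is compatible with $\Gamma$ and has connected strata. Let $x'$ be close to $x$ in the same stratum. By topological triviality, the inclusion $B_{x'}\setminus H\subset B_x\setminus H$ is a homotopy equivalence, and every component of $H\cap B_x$ contains $x'$. A holomorphic function on $B_x\setminus H$ that is meromorphic near one point of each component is meromorphic on $B_x$. Thus $(*)_x$ and $(*)_{x'}$ are equivalent. It follows that $K$ is locally a closed union of strata, and so it is analytic.
\end{proof}

\begin{theorem}\label{teo:general}
Let $\F$ be a foliation on $(\C^n,0)$, possibly dicritical, satisfying Equation \ref{eq:hyp}. Assume that $\Sing(\F)$ has a component $\Gamma$ of codimension two without points of rank zero. Then $\rk_0\F\leq r$ in each of the following cases:
\begin{enumerate}
\item[a)] $\codim Z\geq4$ and $r=1$.
\item[b)] $\codim Z\geq4$ and $\F$ is non-dicritical in codimension two.
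\item[c)] $\codim Z\geq5$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $0\in Z$. Case a) is Lemma \ref{lema:rigid}\,b) for $C=\Gamma$.

Let us prove b). By Lemma \ref{lema:constant}, the rank is constant on $C\setminus Z_0$, for each codimension two component $C$ of $\Sing(\F)$. If one of these constants is at least two, the rank is at least two on the whole of $C$, by semicontinuity, and we apply Lemma \ref{lema:rigid}\,a). Otherwise, the ordinary points have rank at most one, and those of $\Gamma$ have rank one. By Proposition \ref{pro:key}, all the points of $\Gamma\setminus Z$ have rank one, and we apply Lemma \ref{lema:rigid}\,b).

In case c) we may assume that $r\geq2$. Take $K$ as in Lemma \ref{lema:analytic}. If $K=\Gamma\setminus Z$, we apply Lemma \ref{lema:rigid}\,a) to $\Gamma$. Otherwise $\dim K\leq n-3$. By the Remmert-Stein theorem, the union of the components of $K$ of dimension $n-3$ has an analytic closure in $B$. If this closure contains the origin, we apply Lemma \ref{lema:rigid}\,a) to one of its branches. If not, we have $\dim K\leq n-4$ after shrinking $B$. Then $A^{\rm can}$ is a section along the normalization of $\Gamma$, outside the preimage of $K\cup Z$. Lemma \ref{lema:ext}\,a) extends it first over $K$ and then over $Z$. Hence $\rk_0\F\leq2\leq r$.
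\end{proof}

\begin{theorem}\label{teo:main}
Let $\F$ be a non-dicritical foliation on $(\C^n,0)$, let $Z$ be an analytic germ of codimension at least four and let $r\in\{0,1,2,3\}$. If $\rk_p\F\leq r$ for all $p\notin Z$ near the origin, then $\rk_0\F\leq r$.
\end{theorem}
\begin{proof}
If all the points outside $Z_0$ have rank zero, then $\rk_0\F=0$, by Lemma \ref{lema:descent} and Proposition \ref{pro:first}. Otherwise, Lemma \ref{lema:constant} and semicontinuity give a codimension two component of $\Sing(\F)$ without points of rank zero, and Theorem \ref{teo:general}\,b) applies.
\end{proof}

\begin{example}\label{ex:jou}
Consider on $\C^3\times\C^{n-3}$ the form of Jouanolou \cite{Jou}
$$
\omega=(x^2z-y^3)dx+(y^2x-z^3)dy+(z^2y-x^3)dz.
$$
Outside $x=y=z=0$, its singularities are cylinders over plane singularities with non-real quotient of eigenvalues. They are ordinary, logarithmic and of rank one. There is no separatrix at the origin. So a projective structure at the origin would have holomorphic transverse expressions. Its developing function would be single-valued on the simply connected set $B\setminus\Sing(\F)$, and it would extend to a meromorphic first integral. This would give a separatrix. Hence $\rk_0\F=\infty$, and the number four is optimal in cases a) and b) of Theorem \ref{teo:general}.
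\end{example}

\section{Foliations Equal to a Logarithmic Model}\label{sec:log}

Let $\F$ be a generalized hypersurface on $(\C^n,0)$, and let $S$ be the union of its separatrices $S_i=(f_i=0)$, $i=1,\dots,s$. Let $\sum\lambda_iS_i$ be the divisorial model of Cano and Corral \cite{Can-Co}. The logarithmic models of $\F$ are the foliations defined by closed logarithmic forms with this divisor of residues.

Take a reduction of singularities $\pi:M\to B$, with centers over $S$. Denote by $D_i$ the components of $D=\pi^{-1}(S)$, and write
$$
\pi^*\Big(\sum_{i=1}^s\lambda_iS_i\Big)=\sum_i\lambda_iD_i .
$$
We need the following facts from \cite{Can-Co}. At a point of $D$, let $I$ index the components $D_i=(x_i=0)$ through it. They are the only separatrices there, and $\pi^*\F$ is defined in suitable coordinates by
$$
\sum_{i\in I}(\lambda_i+a_i)\frac{dx_i}{x_i},
$$
where the $a_i$ vanish at the point and depend only on the $x_j$ with $j\in I$. All the $\lambda_i$ are non-zero, and $\lambda_i/\lambda_j\notin\Q_{<0}$ for $i,j\in I$.

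Let $\Sigma\subset D$ be the union of the sets $D_i\cap D_j$ with $\lambda_i/\lambda_j\notin\Q$. A closed meromorphic form defining $\pi^*\F$ near a subset of $D$ is {\em normalized} if it has a simple pole with residue $\lambda_i$ along each $D_i$ that meets this subset.

\begin{lemma}\label{lema:corner}
Let $p$ lie on exactly two components $D_i,D_j$, and let $\theta\neq0$ be a $1$-differential along $D_i\setminus D_j$ near $p$.
\begin{enumerate}
\item[a)] If $\lambda_i/\lambda_j\notin\Q$, then $\theta$ has a simple pole and is unique up to a constant factor.
\item[b)] If $\theta$ has a simple pole with residue $\lambda_i$, it extends to a normalized form at $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The transverse expression of $\theta$ is invariant under the local holonomy $h$ of $D_i$, whose multiplier is $\exp(-2\pi\sqrt{-1}\,\lambda_j/\lambda_i)$. If this is not a root of unity, the leading term of a non-zero invariant form has order $-1$. This proves a).

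In case b), we have $\theta=\lambda_id\tau/\tau$ in some coordinate, and $h$ is linear in it. By (M3), we may assume that $\theta_0=\lambda_idx_i/x_i+\lambda_jdx_j/x_j$ defines $\pi^*\F$. On a transversal, $\theta/\theta_0$ is an $h$-invariant holomorphic function with value $1$ at the origin. It is constant if $\lambda_i/\lambda_j\notin\Q$. Otherwise it is a function of the primitive monomial first integral. In both cases $\theta$ extends as stated.
\end{proof}

\begin{lemma}\label{lema:normalized}
Let $\theta$ be a closed meromorphic form defining $\F$ at $x\in S$. Assume that $\pi^{-1}(x)$ meets $\Sigma$, or that $\theta$ has a simple pole along a branch of $S$. Then, up to a constant factor, $\pi^*\theta$ is normalized along $\pi^{-1}(x)$ and $\theta=\sum_{i=1}^s\lambda_idf_i/f_i+dh$, with $h$ holomorphic.
\end{lemma}
\begin{proof}
In both cases $\pi^*\theta$ has a simple pole along one component of the germ of $D$ along $\pi^{-1}(x)$; in the first case this is Lemma \ref{lema:corner}\,a). The fiber is connected, so Lemma \ref{lema:corner}\,b) propagates the normalization to all the components. The poles of $\theta$ are invariant, and hence they lie in $S$.
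\end{proof}

\begin{lemma}\label{lema:closed}
The set $U$ of points of $\Sigma$ at which there is a normalized form is open and closed in $\Sigma$. The normalized form is unique at each point of $U$.
\end{lemma}
\begin{proof}
Openness is clear, and uniqueness follows from Lemma \ref{lema:corner}\,a). Let $p$ be a limit of points of $U\cap D_i\cap D_j$, where $\lambda_i/\lambda_j\notin\Q$. In a coordinate polydisc around $p$, the leaf contained in $D_i$ has an abelian fundamental group. Its holonomy around $D_j$ preserves a form $d\tau/\tau$, so it is linear in $\tau$, with a multiplier that is not a root of unity. Any germ commuting with it is linear too. Thus $\lambda_id\tau/\tau$ defines a section along the leaf. It extends along $D_i$ to the points lying on exactly two components, by Lemma \ref{lema:corner}\,b), and then to $p$, by Lemma \ref{lema:ext}\,a). The extension is normalized.
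\end{proof}

\begin{theorem}\label{teo:log}
Let $\F$ be a generalized hypersurface on $(\C^n,0)$ and let $Z$ be an analytic germ of codimension at least three. If $\F$ is logarithmic at each point outside $Z$, then it is defined by
$$
\sum_{i=1}^s\lambda_i\frac{df_i}{f_i},
$$
for suitable reduced equations $f_i$. When some quotient $\lambda_i/\lambda_j$ is not rational, it is enough that $\F$ be defined by a closed meromorphic form at each point outside $Z$.
\end{theorem}
\begin{proof}
We may assume that $n\geq3$. It suffices to find a closed form at the origin to which Lemma \ref{lema:normalized} applies, since the term $dh$ can be absorbed in $f_1$.

Suppose first that all the quotients are rational. They are positive, because $D$ is connected, so we may take the $\lambda_i$ to be positive integers. At a singular point outside $Z$, a closed logarithmic form defining $\F$ is either holomorphic or of the shape given in Lemma \ref{lema:normalized}. In both cases there is a holomorphic first integral. Proposition \ref{pro:first} gives a first integral $t$ vanishing at the origin, and we take $dt/t$.

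Suppose now that $\lambda_1/\lambda_2\notin\Q$, for two separatrices $S_1,S_2$. Choose a $\Q$-linear map $\ell:\sum\Q\lambda_i\to\Q$ such that $\ell(\lambda_1)>0>\ell(\lambda_2)$ and $\ell(\lambda_i)$ is a non-zero integer for every component $D_i$ of $D$. This is possible, as we have only to avoid finitely many hyperplanes in an open cone. Write
$$
\varphi=\prod_{i=1}^sf_i^{\ell(\lambda_i)}=\frac{g_+}{g_-},
$$
with $g_+,g_-$ coprime. Both vanish at the origin. Let $Y$ be an irreducible component of the germ $g_+=g_-$. It is not contained in $S$. Let $Y'\subset M$ be its strict transform.

The divisor of $\varphi\circ\pi$ is $\sum\ell(\lambda_i)D_i$, by linearity. Since $\varphi\circ\pi=1$ on $Y'\setminus D$, each point of $Y'\cap D$ lies on two components $D_i,D_j$ with $\ell(\lambda_i)\ell(\lambda_j)<0$. Then $\lambda_i/\lambda_j\notin\Q_{>0}$, and we know that $\lambda_i/\lambda_j\notin\Q_{<0}$. Hence
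$$
Y'\cap D\subset\Sigma.
$$

Take $x\in(Y\cap S)\setminus Z$. The fiber $\pi^{-1}(x)$ meets $Y'$, and so it meets $\Sigma$. By hypothesis and Lemma \ref{lema:normalized}, there is a closed form $\theta_x$ at $x$ whose pull-back is normalized. Thus $Y'\cap\pi^{-1}(x)\subset U$. Such points $x$ accumulate at the origin, because $\dim(Y\cap S)=n-2$. Moreover, the set $Y'\cap\pi^{-1}(0)$ is connected, since $Y$ is irreducible at the origin. By the properness of $\pi$ and Lemma \ref{lema:closed}, this set is contained in $U$.

The normalized forms glue to a form on a neighborhood of $Y'\cap\pi^{-1}(0)$, and this neighborhood contains $Y'$ once we shrink $B$. So we get a section along $Y\setminus S$. By uniqueness, near each $x\in(Y\cap S)\setminus Z$ it is induced by $\theta_x$. Hence we have a section along $Y\setminus Z$. Since $Y\cap Z$ has codimension at least two in $Y$, Lemma \ref{lema:ext}\,a), applied to the normalization of $Y$, gives a closed meromorphic form defining $\F$ at the origin. Lemma \ref{lema:normalized} applies to it, because $\pi^{-1}(0)$ meets $\Sigma$.
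\end{proof}

\begin{remark}
The hypersurface $Y$ plays a role similar to that of the nodal separators in \cite{Can-M-RV}, once the residues have been transformed by $\ell$. In the irrational case we have used the hypothesis only along $g_+=g_-=0$. For instance, let $S=S_1\cup S_2$ with $\lambda_1/\lambda_2\notin{\mathbb R}$, and assume that $S$ has normal crossings at the generic points of $S_1\cap S_2$. These points are linearizable by Poincar\'e's theorem. So $\F$ is logarithmic, whatever the other singularities of $S_1$ and $S_2$ are. On the other hand, Example \ref{ex:jou} shows that a dicritical germ can be logarithmic outside codimension three without being logarithmic.
\end{remark}

\section{Appendix}

We prove Lemma \ref{lema:ext}. The space $\mathcal M$ is Hausdorff, by the identity theorem, so each of its connected components $\Omega$ is a Riemann domain over $\C^n$. It carries a tautological meromorphic function. By a theorem of Kajiwara and Sakai \cite{Kaj-S}, a meromorphic function on a Riemann domain extends to the envelope of holomorphy, which is a Stein manifold by Oka's theorem \cite{Oka}. The germs of the extended function define a map from the envelope of $\Omega$ to $\Omega$, inverse to the natural one. Hence $\Omega$ is Stein, and we embed it as a closed submanifold of some $\C^m$.

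The set $Y\setminus R$ is connected, so $\sigma$ takes its values in one component $\Omega$. It is holomorphic, since $\Omega\to\C^n$ is a local biholomorphism. In case a), its $m$ coordinates extend to $Y$ by Riemann's extension theorem on normal spaces. In case b), we expand them locally in Laurent series with respect to an equation of $R$. The coefficients of the negative powers vanish near one point of $R$, and hence everywhere, by connectedness.

In both cases the extended map takes its values in the closed set $\Omega$, and it lifts $\nu$ by continuity. This is the required section.

\end{document}
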